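\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{exm}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\htheta}{\widehat\theta}
\newcommand{\ttheta}{\widetilde\theta}
\newcommand{\tG}{\widetilde G}

\begin{document}

\title{Logistic Regression under Network Dependence\\ When the Network Is Unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
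The theory of logistic regression with network-dependent outcomes takes the network as given, and says little about what can be learned when it is not observed. We study the Ising regression model with one observation of $N$ outcomes, where nothing is known about the interaction matrix except a bound on its absolute row sums. We show that the regression coefficients can still be estimated, at every temperature, if the covariates are random and continuously distributed. For covariates on a cube the minimax rate is $N^{-\gamma+o(1)}$. The exponent $\gamma<1/2$ is explicit: it is given by two elliptic integrals and the root of a mean-field equation. It is attained by a least squares estimator that makes no use of the network. The main step shows that weighted averages of the outcomes concentrate around those of a logistic mixture, even when they do not concentrate around their own means. With Gaussian covariates, rates arbitrarily close to $N^{-1/2}$ are attainable. With finitely supported covariates, no estimator is uniformly consistent.
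\end{abstract}

\section{Introduction}

Binary outcomes recorded on a social or spatial network are seldom independent. A standard way to allow for this is the autologistic, or Ising, regression model of Besag (1974). Usually the network yields only one vector of outcomes, and a substantial theory now covers estimation from such a single sample, e.g., Chatterjee (2007), Daskalakis et al.\ (2019), Dagan et al.\ (2021b), Mukherjee et al.\ (2024). Its basic result concerns an interaction matrix that is \textit{known up to a scalar}. Under regularity conditions, the maximum pseudolikelihood estimator of the regression coefficients then satisfies
\begin{equation}\label{known}
\|\htheta-\theta\|=O_p(N^{-1/2}),
\end{equation}
where $N$ is the number of units. The estimator regresses each outcome on the covariates and on the outcomes of its neighbors. It cannot be computed when the links are unrecorded. Nor can the links be estimated first, because one sample contains $N$ bits and the matrix has of order $N^2$ entries.

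We ask whether $\theta$ can be estimated at all in this situation, and at what rate. We find that it can, although not at the rate (\ref{known}). The unknown network acts on each unit through one bounded scalar, and suitable weights on the covariates average out these scalars without estimating any of them.

\subsection{Ising regression}

We observe $(x_i,y_i)$, $i\le N$, where $y_i\in\{-1,1\}$ and the $x_i\in\R^d$ are i.i.d.\ with an unknown law $\mu$. The dimension $d$ is fixed. Given $x=(x_1,\dots,x_N)$, the outcomes follow
\begin{equation}\label{ising}
P(y\mid x)\propto\exp\Big(\sum_{i<j}J_{ij}y_iy_j+\sum_{i=1}^N(h_i+\theta'x_i)y_i\Big).
\end{equation}
The symmetric matrix $J$, with zero diagonal, and the individual effects $h_i$ are non-random and unknown. For given $\lambda>0$ and $\kappa\ge0$, they range over
\[
\cN_N=\Big\{(J,h):\ \max_i\sum_j|J_{ij}|\le\lambda,\ \ \max_i|h_i|\le\kappa\Big\}.
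\]
The graph may be sparse or dense, and the interactions may have either sign. We do not require $\lambda$ to be small, so low temperatures are included. The case $\kappa=0$ is the model of Daskalakis et al.\ (2019), with their known matrix replaced by an unknown one. The parameter of interest is $\theta$. A unit change in a covariate of unit $i$ changes the log odds of $y_i$, given all other outcomes, by twice the corresponding coefficient.

\subsection{General binary random fields}

Our estimator also applies to the wider model
\begin{equation}\label{general}
P(y\mid x)=\frac{\pi(y)}{Z(x)}\exp\Big(\sum_{i=1}^Ny_i\,\theta'x_i\Big),
\end{equation}
where $\pi$ is an unknown positive function on $\{-1,1\}^N$ and $Z(x)$ is the normalizing constant. We require only that flipping one outcome changes $\pi$ by a bounded factor. This covers interactions of any order and unobserved units. It also covers exponential random graph models with i.i.d.\ dyadic covariates and unspecified dependence terms, as long as the change statistics are bounded.

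\subsection{Summary of contributions}

First, we give an estimator of $\theta$ in (\ref{general}) that converges at a polynomial rate uniformly over $\pi$. To our knowledge, this is the first consistency result for (\ref{ising}) from one sample with an unknown interaction matrix. It needs no mixing or high-temperature condition.

Second, we determine the optimal exponent in (\ref{ising}) for covariates on $[-1,1]^d$. Let $\beta=\|\theta\|_1$, and let $L_*=L_*(\beta)$ be the positive root of
\begin{equation}\label{mf}
L_*=\kappa+\lambda\tanh(\beta+L_*).
\end{equation}
For $\beta,L>0$, put $a=\tanh\beta$, $b=\tanh L$ and
\begin{equation}\label{omega}
\omega(\beta,L)=\frac{I(1)}{I(1/a)}\in(0,1),\qquad I(u)=\int_b^u\frac{dt}{\sqrt{(t^2-b^2)(1-a^2t^2)}}.
\end{equation}
The minimax rate near $\theta$ is $N^{-\gamma+o(1)}$ with $\gamma=\omega(\beta,L_*)/2$. Ignorance of the network therefore costs a power of $N$, for every $\lambda>0$ and even if $\kappa=0$. The cost falls only on the length of $\theta$. Its direction is estimated at the rate $N^{-1/2}$ up to logarithms.

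Third, we show how the answer depends on the covariates. Under finite support, uniformly consistent estimation is impossible. Under a smooth positive density on $\R^d$, the rate $N^{-1/2+\epsilon}$ is attainable for every $\epsilon>0$.

The closest earlier work is that of Daskalakis et al.\ (2019) and Dagan et al.\ (2021b). The latter allow low temperatures and, for Gaussian covariates and a known network, obtain the rate $N^{-1/2+o(1)}$. Mukherjee et al.\ (2024) treat sparse high-dimensional coefficients, and Daskalakis et al.\ (2020) and Miles and Bhattacharya (2026) treat higher-order interactions. These papers use the network in estimation. Dagan et al.\ (2021a) estimate $J$ itself from one sample, but need a class of matrices with small metric entropy. Several of these results allow fixed designs, whereas the randomness of the covariates is essential for us. Under unknown interference, S\"avje et al.\ (2021) estimate marginal treatment effects, which differ from $\theta$. For independent data, the attenuation caused by omitted heterogeneity is described by Gail et al.\ (1984). Logistic mixtures were proposed by Follmann and Lambert (1989), and scale parameters of location mixtures were studied by Ishwaran (1996) and Butucea and Matias (2005). The role of harmonic measure in ill-posed extrapolation is classical; see Trefethen (2020).

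Section \ref{s2} explains the difficulties caused by an unobserved network. Section \ref{s3} defines the estimator and gives its rate in the general model. Section \ref{s4} derives the optimal exponent for the Ising model, and Section \ref{s5} concludes. The appendices contain the proofs.

We write $\|\cdot\|$ and $\|\cdot\|_1$ for the Euclidean and $\ell_1$ norms of a vector, and $\|\sigma\|$ for the total variation of a signed measure. We set $B=[-1,1]^d$, $z_i=(1+y_i)/2$ and $\Lambda(s)=(1+\tanh s)/2$. For a function $\phi$ on $B$, $\|\phi\|_{\rm Lip}$ is the sum of its supremum norm and its Lipschitz constant. The letter $C$ denotes positive constants that do not depend on $N$ and may change from line to line.

\section{Challenge of Estimation with an Unobserved Network}\label{s2}

Split the sum defining $Z(x)$ according to the value of $y_i$. This gives
\begin{equation}\label{cavity}
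Z(x)=Z_i\cosh(\theta'x_i+c_i),\qquad P(y_i=1\mid x)=\Lambda(\theta'x_i+c_i),
\end{equation}
where $Z_i$ and $c_i$ depend only on $x_{-i}=(x_j)_{j\ne i}$. We call $c_i$ the \textit{cavity field} of unit $i$. It is independent of $x_i$, so each outcome separately follows a logit model with an unobserved intercept. Two difficulties remain.

\begin{exm}
Let $d=1$ and $h=0$, and let the units be matched in pairs with interaction $\lambda$. If $j$ is the partner of $i$, then $\tanh c_i=\tanh\lambda\,\tanh(\theta x_j)$. The slope of $\E(y_i\mid x_i)$ at the origin is
\[
\theta\,\big[1-\tanh^2\lambda\;\E\tanh^2(\theta x_j)\big].
\]
A large coefficient with strong interactions thus resembles a smaller one with weak interactions. Only the finer shape of the regression function can separate the two.
\end{exm}

\begin{exm}
Let $J_{ij}=\lambda/(N-1)$ for $i\neq j$, let $h=0$, and let $\mu$ be symmetric. For large $\lambda$ the model has two phases, and $N^{-1}\sum_iy_i$ is close to one of two opposite nonzero values. Averages of the outcomes then have variance of order one, and do not estimate the marginal regression function.
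\end{exm}

Hence we can neither estimate the $c_i$ nor rely on a law of large numbers for the outcomes. Instead we analyze the weighted averages $N^{-1}\sum_i\phi(x_i)z_i$ directly, conditioning on the outcomes and treating the covariates as random. The reversal is familiar from case-control studies (Prentice and Pyke 1979). It helps here because $\log Z$ is convex. However complicated the dependence is, conditioning on $y$ multiplies the density of $x$ by a log-concave function.

\section{Estimation in General Binary Random Fields}\label{s3}

\subsection{Least squares over logistic mixtures}

Let $\Theta$ be the parameter space, and let $L(\cdot)$ be the bound on the cavity fields in Assumption \ref{a2} below. Write $\cM(\vartheta)$ for the set of finite nonnegative measures on $[-L(\|\vartheta\|_1),L(\|\vartheta\|_1)]$, and define
\[
f_{\vartheta,G}(x)=\int\Lambda(\vartheta'x+c)\,dG(c),\qquad x\in B.
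\]
Our estimator is any measurable solution of
\begin{equation}\label{ls}
(\htheta,\widehat G)=\arg\min_{\vartheta\in\Theta,\ G\in\cM(\vartheta)}\ \sum_{i=1}^N\big(z_i-f_{\vartheta,G}(x_i)\big)^2.
\end{equation}
For each $\vartheta$ this is a nonnegative least squares problem. The total mass of $G$ is left free. The estimator involves neither $\mu$ nor a smoothing parameter.

\subsection{General conditions}

\begin{assum}\label{a1}
The $x_i$ are i.i.d.\ on $B$, with a density $\mu$ that is Lipschitz and bounded away from zero on $B$.
\end{assum}

The covariates must vary continuously and must be drawn independently of the network. Both requirements are met when doses or prices are randomized. Section \ref{s43} considers other covariate distributions.

\begin{assum}\label{a2}
(i) $\theta\in\Theta$, where $\Theta\subset\R^d\setminus\{0\}$ is compact.\\
(ii) There is a constant $\bar L$ such that $\pi(y)\le e^{2\bar L}\pi(\widetilde y)$ whenever $y$ and $\widetilde y$ differ in one coordinate.\\
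(iii) There is a known continuous function $L:(0,\infty)\to(0,\bar L]$ such that $|c_i|\le L(\|\theta\|_1)$ for all $i\le N$ and $x\in B^N$.
\end{assum}

Condition (ii) implies $|c_i|\le\bar L$, so (iii) always holds with $L\equiv\bar L$. We state (iii) separately because a smaller bound gives a faster rate, and one is available for the Ising model.

\subsection{Weighted averages of the outcomes}

The next result takes the place of the law of large numbers.

\begin{prop}\label{p1}
Under Assumptions \ref{a1} and \ref{a2}, there is a random measure $G^*\in\cM(\theta)$, depending on $(x,y)$ and with mass at most $C$, such that for every Lipschitz function $\phi$,
\[
\E\Big(\frac1N\sum_{i=1}^N\phi(x_i)z_i-\int\phi\,f_{\theta,G^*}\,d\mu\Big)^2\le\frac{C\|\phi\|_{\rm Lip}^2}{N}.
\]
The constant $C$ depends only on $\mu$, $\Theta$ and $\bar L$.
\end{prop}

The measure $G^*$ need not converge, and in Example 2.2 it depends on the phase. What matters is that the same $G^*$ serves for all weights $\phi$, and that the coefficient in the mixture is the true $\theta$.

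\subsection{Rate of convergence}

It remains to recover $\theta$ from an approximation to $f_{\theta,G^*}$. Define
\begin{equation}\label{gamma}
\gamma(\theta)=\tfrac12\,\omega\big(\|\theta\|_1,L(\|\theta\|_1)\big).
\end{equation}

\begin{prop}\label{p2}
Let $\Theta$ and $L$ be as in Assumption \ref{a2}. For any $\epsilon>0$ and $M>1$ there are $\eta_0,C>0$ with the following property. Suppose that $\theta,\ttheta\in\Theta$, that $G\in\cM(\theta)$ and $\tG\in\cM(\ttheta)$ have masses in $[1/M,M]$, and that $\sup_B|f_{\theta,G}-f_{\ttheta,\tG}|\le\eta$ with $0<\eta\le\eta_0$. Then
\[
\|\ttheta-\theta\|\le\eta^{2\gamma(\theta)-\epsilon},\qquad
\Big\|\frac{\ttheta}{\|\ttheta\|}-\frac{\theta}{\|\theta\|}\Big\|\le C\eta.
\]
\end{prop}

\begin{thm}\label{t1}
Suppose Assumption \ref{a1} holds. There is a constant $C$ such that, for every $\epsilon>0$, with probability tending to one uniformly over all $(\theta,\pi)$ satisfying Assumption \ref{a2},
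\[
\|\htheta-\theta\|\le N^{-\gamma(\theta)+\epsilon},\qquad
\Big\|\frac{\htheta}{\|\htheta\|}-\frac{\theta}{\|\theta\|}\Big\|\le\frac{(\log N)^C}{\sqrt N}.
\]
\end{thm}

\begin{remark}
The length of $\theta$ is identified for the following reason. A logistic curve with a smaller slope is a mixture of shifted curves with a larger slope. The required shifts are unbounded, however, and the cavity fields are not. The exponent measures how hard it is to detect large shifts from a bounded range of covariates.
\end{remark}

\section{Optimal Rates for the Ising Model}\label{s4}

\subsection{The range of the cavity fields}

In model (\ref{ising}), Assumption \ref{a2}(ii) holds with $\bar L=\kappa+\lambda$. The cavity fields stay strictly below this value, because no neighbor's outcome is certain. The function $L\mapsto\kappa+\lambda\tanh(\beta+L)-L$ is strictly concave on $[0,\infty)$, positive at zero and eventually negative. So (\ref{mf}) has a unique positive root, which is continuous in $\beta$.

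\begin{lem}\label{lmf}
If $(J,h)\in\cN_N$, $\theta\neq0$ and $x\in B^N$, then $|c_i|\le L_*(\|\theta\|_1)$ for every $i$.
\end{lem}

This is a version of the mean-field bound on the magnetization (Thompson 1971), and we prove it by the method of Pearce (1981). From now on, $\gamma(\theta)$ denotes (\ref{gamma}) with $L=L_*$. Theorem \ref{t1} and Lemma \ref{lmf} immediately give the following.

\begin{thm}\label{t2}
Suppose Assumptions \ref{a1} and \ref{a2}(i) hold, and let $\htheta$ solve (\ref{ls}) with $L=L_*$. For every $\epsilon>0$,
\[
\sup_{\theta\in\Theta}\ \sup_{(J,h)\in\cN_N}P\big(\|\htheta-\theta\|>N^{-\gamma(\theta)+\epsilon}\big)\to0.
\]
\end{thm}

\subsection{Optimality of the exponent}

The estimator (\ref{ls}) ignores the dependence between units, and Lemma \ref{lmf} bounds the cavity fields by a value that is approached only for rare covariate configurations. One might hope to gain by exploiting either fact. The next theorem shows that no power of $N$ can be gained.

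\begin{thm}\label{t3}
Suppose Assumption \ref{a1} holds. Fix $\theta\ne0$ and $\epsilon>0$, and let $\delta=N^{-\gamma(\theta)-\epsilon}$. For all large $N$, every estimator $\ttheta$ satisfies
\begin{equation}\label{lower}
\max_{\vartheta\in\{\theta,\,(1-\delta)\theta\}}\ \sup_{(J,h)\in\cN_N}P_{\vartheta,J,h}\Big(\|\ttheta-\vartheta\|\ge\frac{\delta\|\theta\|}{2}\Big)\ge\frac13.
\end{equation}
This remains true if $\mu$ is known and the connected components of the network have at most $k$ units, for a constant $k$ that does not depend on $N$.
\end{thm}

The proof places small networks at random, unknown positions among the units. We show that the data are then nearly indistinguishable from an i.i.d.\ sample, and that these small networks can imitate a change in the length of $\theta$.

\begin{remark}
Let $\kappa=0$ and $\|\theta\|_1=1$. The exponent $\gamma$ is approximately $0.34$, $0.26$ and $0.11$ for $\lambda=1/2$, $1$ and $2$. For $\|\theta\|_1=2$ and $\lambda=1$ it is approximately $0.39$. In general it tends to $1/2$ as $\kappa+\lambda\to0$ or $\|\theta\|_1\to\infty$, and to zero as $\lambda\to\infty$.
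\end{remark}

\subsection{Other covariate distributions}\label{s43}

The two results below describe the extremes of covariate variation.

\begin{thm}\label{t4}
Suppose $\mu$ has finite support and $\theta\ne0$. There is a fixed $\delta>0$ such that (\ref{lower}) holds for every estimator and all $N\ge2$. This remains true if the network is known to be a matching.
\end{thm}

In particular, the coefficient of a binary treatment alone cannot be estimated uniformly consistently without information on the network.

\begin{thm}\label{t5}
Suppose $\mu$ has a positive, locally Lipschitz density on $\R^d$, and Assumption \ref{a2}(i) holds. For every $\epsilon>0$ there is an estimator $\ttheta$ such that
\[
\sup_{\theta\in\Theta}\ \sup_{(J,h)\in\cN_N}P\big(\|\ttheta-\theta\|>N^{-1/2+\epsilon}\big)\to0.
\]
\end{thm}

For Gaussian covariates, this comes within an arbitrarily small power of $N$ of the rate that Dagan et al.\ (2021b) obtain with a known network.

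\section{Conclusion}

The coefficients of an Ising regression can be estimated from one sample without observing the network. Conditioning on the outcomes reduces the problem to fitting a logistic mixture, at any temperature, and the mean-field equation determines the optimal exponent. We have not determined the factor $N^{o(1)}$ in the rate. Our estimator also needs upper bounds $\lambda$ and $\kappa$. Conservative bounds preserve consistency but lower the exponent, and adaptation to them is left open.

\appendix

\section{Proofs for Section \ref{s3}}

Put $\Lambda_0=\Lambda(-\max_\Theta\|\vartheta\|_1-\bar L)>0$.

\subsection{Proof of Proposition \ref{p1}}

We use the following case of the inequality of Brascamp and Lieb (1976). If a random vector has density proportional to $e^{-V}$ on a convex set, with $\nabla^2V\succeq I$, then every Lipschitz function $T$ of it satisfies $\mathrm{var}(T)\le\E\|\nabla T\|^2$.

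Let $\nu$ be the standard normal density restricted to $B$ and renormalized. Choose $p_0>0$ such that $p=p_0\nu/\mu\le1$ on $B$. By Assumption \ref{a1}, $1/p$ is Lipschitz. Given $(x,y)$, form a set $S$ by including each $i$ independently with probability $p(x_i)$. Let $\mathcal G$ be the $\sigma$-field generated by $S$, $y$ and $(x_i)_{i\notin S}$. Given $\mathcal G$, the vector $(x_i)_{i\in S}$ has a density on $B^S$ proportional to
\begin{equation}\label{post}
\frac1{Z(x)}\prod_{i\in S}\nu(x_i)\,e^{y_i\theta'x_i}.
\end{equation}
Since $\log Z$ is convex, the inequality applies. For
\[
T=\frac1N\sum_{i\in S}\frac{\phi(x_i)}{p(x_i)}z_i,
\]
it gives $\mathrm{var}(T\mid\mathcal G)\le C\|\phi\|_{\rm Lip}^2/N$.

Next we compute $\E(T\mid\mathcal G)$. Let $i\in S$ and $y_i=1$. By (\ref{cavity}) and (\ref{post}), the density of $x_i$ given $\mathcal G$ and $x_{-i}$ is
\[
u\mapsto\frac{\nu(u)\Lambda(\theta'u+c_i)}{w(c_i)},\qquad w(c)=\int\Lambda(\theta'u+c)\,d\nu(u)\ge\Lambda_0.
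\]
Because $\nu/p=\mu/p_0$, it follows that $\E(T\mid\mathcal G)=\int\phi f_{\theta,G_0}\,d\mu$, where
\[
G_0=\E\Big(\frac1N\sum_{i\in S}\frac{z_i}{p_0\,w(c_i)}\,\delta_{c_i}\ \Big|\ \mathcal G\Big).
\]
Here $\delta_c$ is the point mass at $c$. The measure $G_0$ lies in $\cM(\theta)$, has mass at most $1/(p_0\Lambda_0)$, and does not depend on $\phi$. Set $G^*=\E(G_0\mid x,y)$. Since $\E(T\mid x,y)=N^{-1}\sum_i\phi(x_i)z_i$, the difference in the proposition equals $\E\{T-\E(T\mid\mathcal G)\mid x,y\}$. Jensen's inequality completes the proof. \qed

\subsection{Two tools}\label{tools}

\textit{The bridge distribution.} For $0<\rho<1$, the function
\[
g_\rho(u)=\frac{\sin\pi\rho}{\pi(\cosh2\rho u+\cos\pi\rho)}
\]
is a symmetric probability density, and for all real $s$ and $c$,
\begin{equation}\label{bridge}
\Lambda(\rho s+c)=\int\Lambda(s+c/\rho+u)\,g_\rho(u)\,du.
\end{equation}
This is the identity of Wang and Louis (2003), rescaled by a factor of two. It also holds with $\tanh$ in place of $\Lambda$. If $\rho=1-\delta$, then $\cosh2\rho u+\cos\pi\rho=2\sinh^2(\rho u)+2\sin^2(\pi\delta/2)$. Hence
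\begin{equation}\label{bridge2}
g_\rho(u)\ge\frac{\sin\pi\rho}{2\pi}e^{-2|u|},\qquad
\int|u|\,g_\rho(u)\,du\le C\delta\log(1/\delta)\quad\text{if }\delta\le\tfrac12.
\end{equation}

\textit{A conformal map.} Given $\beta,L>0$, let $a$, $b$ and $I$ be as in (\ref{omega}). On the Riemann sphere define
\[
\cF=[-b,b],\qquad\cE=\{t\in\R:|t|\ge1/a\}\cup\{\infty\}.
\]
By the Schwarz--Christoffel formula, a positive multiple $W$ of $I$ maps the upper half-plane onto a rectangle $\{0<\Re W<A,\ 0<\Im W<\pi\}$. It sends $\cF$ to the left side, $\cE$ to the right side, $[b,1/a]$ to the bottom and $[-1/a,-b]$ to the top. Also $W(1)=A\,\omega(\beta,L)$. The function $\Re W/A$ extends by reflection to a continuous function $\varpi$ on the sphere. It is harmonic off $\cE\cup\cF$, equals $0$ exactly on $\cF$ and $1$ exactly on $\cE$, and satisfies $\varpi\le\omega(\beta,L)$ on $[-1,1]$.

The map is relevant because, with $m=\tanh s$ and $t=\tanh c$,
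\begin{equation}\label{moeb}
\tanh(s+c)=\frac{m+t}{1+mt},\qquad\Lambda(s+c)=\frac{(1+m)(1+t)}{2(1+mt)}.
\end{equation}
For $|s|\le\beta$, the pole $t=-1/m$ lies in $\cE$.

\subsection{Proof of Proposition \ref{p2}}

\textit{Step 1: a scalar inequality.} Let $(\beta,L)$ range over a compact subset of $(0,\infty)^2$, and let $\rho\in[\rho_0,1]$ for a fixed $\rho_0>0$. Let $G$ be supported on $[-L,L]$ and $\tG$ on $[-\bar L,\bar L]$, with masses in $[1/M,M]$. Suppose $0<\eta<1$ and
\begin{equation}\label{close}
\Big|\int\Lambda(s+c)\,dG(c)-\int\Lambda(\rho s+c)\,d\tG(c)\Big|\le\eta\qquad\text{for }|s|\le\beta.
\end{equation}
We claim that for every small $\epsilon>0$,
\begin{equation}\label{scalar}
1-\rho\le C\eta^{\omega(\beta,L)-\epsilon}.
\end{equation}

Assume $\rho<1$. By (\ref{bridge}), the second integral in (\ref{close}) equals $\int\Lambda(s+u)\,d\Gamma(u)$, where $\Gamma$ has density $\int g_\rho(u-c/\rho)\,d\tG(c)$ and mass at most $M$. Choose $u_0>L$ so large that $t_0=\tanh u_0$ satisfies $W(t_0)\ge A(\omega(\beta,L)-\epsilon)$ for all $(\beta,L)$ considered. By (\ref{bridge2}), $\Gamma([u_0,\infty))\ge(1-\rho)/C$.

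For an even integer $K\ge0$, let $T_K(t)=\cosh(KW(t))$. This function is real on $(-1/a,1/a)$, so it extends analytically to the complement of $\cE$. It satisfies $|T_K|\le e^{KA}$ everywhere and $|T_K|\le1$ on $\cF$, and it equals $\cosh(K\Re W)\ge1$ for real $t$ with $b\le|t|\le1$. The function $\Phi(t)=T_K(t)/\sqrt{1-a^2t^2}$ is analytic off $\cE$, is $O(1/|t|)$ at infinity, and has integrable singularities at $\pm1/a$. Cauchy's formula, with the substitution $m=-1/v$, gives
\[
\Phi(t)=\frac1\pi\int_{|v|>1/a}\frac{\Im\Phi(v+i0)}{v-t}\,dv=\int_{[-a,a]}\frac{d\sigma_0(m)}{1+mt}
\]
for a signed measure $\sigma_0$ with
\[
\|\sigma_0\|\le\frac{e^{KA}}{\pi}\int_{|v|>1/a}\frac{dv}{|v|\sqrt{a^2v^2-1}}=e^{KA}.
\]
Put $q(c)=(1+\tanh c)\,\Phi(\tanh c)$. By (\ref{moeb}), $q(c)=\int\Lambda(s+c)\,d\sigma(s)$ for a signed measure $\sigma$ on $[-\beta,\beta]$ with $\|\sigma\|\le Ce^{KA}$. Moreover, $|q|\le C$ on $[-L,L]$, $q\ge0$ outside this interval, and $q\ge\frac12e^{KW(t_0)}$ on $[u_0,\infty)$.

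Integrating (\ref{close}) against $\sigma$ gives $\int q\,d\Gamma\le\int q\,dG+Ce^{KA}\eta$. Therefore
\[
(1-\rho)\,e^{KW(t_0)}\le C(1+e^{KA}\eta).
\]
Taking the largest even $K$ with $e^{KA}\le1/\eta$ proves (\ref{scalar}).

\textit{Step 2: reduction to the scalar case.} Write $f=f_{\theta,G}$ and $\widetilde f=f_{\ttheta,\tG}$. Each is an increasing function of its own index, with derivative between $1/C$ and $C$ on the relevant range. If $x\in B$ and $\theta'x=0$, then $f(x)=f(0)$. Hence $|\widetilde f(x)-\widetilde f(0)|\le2\eta$, and so $|\ttheta'x|\le C\eta$. It follows that $\|\ttheta-r\theta\|\le C\eta$ for some real $r$. Since $f(\theta/\|\theta\|)-f(0)\ge1/C$, we have $r>0$ for small $\eta$. As $\Theta$ is compact and excludes zero, $r\in[1/C,C]$. This proves the bound on the direction.

Replacing $\ttheta$ by $r\theta$ changes $\widetilde f$ by at most $C\eta$. Now restrict $x$ to the segment joining $\pm v$, where $v\in B$ and $\theta'v=\beta=\|\theta\|_1$. If $r\le1$, apply Step 1 with $\rho=r$ and parameters $(\beta,L(\beta))$. If $r>1$, exchange $G$ and $\tG$, and apply it with $\rho=1/r$ and parameters $(r\beta,L(\|\ttheta\|_1))$. In both cases $r\to1$ uniformly as $\eta\to0$. By continuity of $\omega$ and $L$, the exponent in (\ref{scalar}) is then at least $2\gamma(\theta)-2\epsilon$ for small $\eta$. Since $\epsilon$ is arbitrary, the proposition follows. \qed

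\subsection{Proof of Theorem \ref{t1}}

Let $\|\cdot\|_N$ and $\langle\cdot,\cdot\rangle_N$ be the empirical norm and inner product, and let $\|\cdot\|_2$ be the norm of $L^2(\mu)$. Write $\widehat f=f_{\htheta,\widehat G}$, $f^*=f_{\theta,G^*}$ and $g=\widehat f-f^*$. The feasible functions in (\ref{ls}) form a cone, so $\|\widehat f\|_N^2=\langle z,\widehat f\rangle_N\le\|\widehat f\|_N$. Thus $\widehat G$ has mass at most $1/\Lambda_0$. A minimizer exists by compactness under this mass bound. Since $f^*$ is feasible,
\begin{equation}\label{basic}
\|g\|_N^2\le2\langle z-f^*,g\rangle_N.
\end{equation}

Let $\mathcal P_K$ be the polynomials of degree at most $K$ in each variable. Because $|\Lambda(s)|\le1$ for $|\Im s|\le\pi/4$, the functions $g$ and $f^*$ are analytic and uniformly bounded on a fixed complex neighborhood of $B$. Their Chebyshev series therefore converge geometrically. For $K=\lceil C\log N\rceil$, there are $P,P^*\in\mathcal P_K$ within $1/N$ of $g$ and $f^*$ in the supremum norm. By the Nikolskii and Markov inequalities, $\|Q\|_{\rm Lip}\le(\log N)^C\|Q\|_2$ for all $Q\in\mathcal P_{2K}$. Define
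\begin{align*}
R_1&=\sup_{Q\in\mathcal P_K,\ \|Q\|_2\le1}\Big|\langle z,Q\rangle_N-\int Qf^*d\mu\Big|,\\
R_2&=\sup_{Q\in\mathcal P_{2K},\ \|Q\|_2\le1}\Big|\langle1,Q\rangle_N-\int Q\,d\mu\Big|.
\end{align*}
Expand $Q$ in an orthonormal basis. Proposition \ref{p1} for $R_1$, and the independence of the $x_i$ for $R_2$, give $\E R_1^2+\E R_2^2\le(\log N)^C/N$.

We have $\|PP^*\|_2\le C\|P\|_2$ and $\|P^2\|_2\le(\log N)^C\|P\|_2^2$. So (\ref{basic}) implies
\[
\big(1-(\log N)^CR_2\big)\|P\|_2^2\le\|P\|_N^2\le C(R_1+R_2)\|P\|_2+C/N.
\]
By Markov's inequality, with probability tending to one uniformly,
\[
\sup_B|\widehat f-f^*|\le(\log N)^C/\sqrt N.
\]

It remains to bound the masses from below. By Assumption \ref{a2}(ii), $P(y_i=1\mid y_{-i},x)\ge\Lambda_0$. Hence $\sum_iz_i$ stochastically dominates a binomial variable with parameters $(N,\Lambda_0)$. Proposition \ref{p1} with $\phi=1$ then shows that $\int f^*d\mu\ge\Lambda_0/2$ with probability tending to one. As $\Lambda\le1$, both $G^*$ and $\widehat G$ have mass at least $\Lambda_0/4$ with probability tending to one. Proposition \ref{p2} now gives the theorem. \qed

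\section{Proofs for Section \ref{s4}}

Throughout, $\beta=\|\theta\|_1$ and $L_*=L_*(\beta)$.

\subsection{Proof of Lemma \ref{lmf}}

By (\ref{cavity}), $\tanh c_i=\langle y_i\rangle$, where $\langle\cdot\rangle$ is expectation in (\ref{ising}) with the term $\theta'x_i$ removed. Let $\langle\cdot\rangle_+$ refer to the model with interactions $|J_{jl}|$, field $\kappa$ at $i$ and field $\kappa+\beta$ at all other units. Write the two exponents as $\sum_Db_Dy_D$ and $\sum_Db_D^+y_D$, where $y_D=\prod_{j\in D}y_j$. Then $|b_D|\le b_D^+$. As in Ginibre (1970), $\langle y_i\rangle_+\pm\langle y_i\rangle$ is a positive multiple of
\[
\sum_{w\in\{-1,1\}^N}(1\pm w_i)\sum_{y\in\{-1,1\}^N}y_i\exp\Big(\sum_D(b_D^++b_Dw_D)\,y_D\Big).
\]
Expanding the exponential shows that the inner sum is nonnegative. Hence $|\langle y_i\rangle|\le\langle y_i\rangle_+$.

Put $m_i=\tanh L_*$, $m_j=\tanh(\beta+L_*)$ for $j\ne i$, and $u_j=m_j-y_j$ for all $j$. The weight of $y$ under $\langle\cdot\rangle_+$ is proportional to
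\[
\exp\Big(\sum_{j<l}|J_{jl}|\,u_ju_l\Big)\prod_je^{k_jy_j},
\]
where $k_j$ is the field at $j$ plus $\sum_l|J_{jl}|m_l$. By (\ref{mf}), $k_i\le L_*$ and $k_j\le\beta+L_*$ for $j\neq i$. Thus $e^{2k_j}\le(1+m_j)/(1-m_j)$ for all $j$. For every integer $n\ge0$, it follows that
\[
\sum_{y_j=\pm1}u_j^n\,e^{k_jy_j}=e^{-k_j}(1+m_j)^n+(-1)^ne^{k_j}(1-m_j)^n\ge0.
\]
Expanding the exponential again gives $\langle u_i\rangle_+\ge0$, that is, $\langle y_i\rangle_+\le\tanh L_*$. \qed

\subsection{Hiding the network}

In this subsection and the next, we assume only that $\mu$ has bounded support. Fix an even $k$ and $\tau\in(0,1/2]$. Let $\cH$ be the set of probability measures on $\cN_k$ of the form $(1-\tau)\delta_{(0,0)}+\tau H_1$, with $H_1$ an arbitrary probability measure.

Each $H\in\cH$ defines a prior on $\cN_N$. Let $n=\lfloor N/k\rfloor$, and divide the first $nk$ units uniformly at random into $n$ groups of size $k$. Independently for each group, draw $(J,h)$ from $H$ and assign its vertices to the members in random order. Then draw independent uniform signs $e_j$, and use the interactions $e_je_lJ_{jl}$ and the fields $e_jh_j$. There are no links between groups. The remaining units are isolated and have $h_i=0$.

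Under this prior and the coefficient $\rho\theta$, with $\rho\in[1/2,1]$, let $\bar P_H^\rho$ be the law of the data on the first $nk$ units. Let $P_H^\rho$ be the law of one of these units. The following lemma is in the spirit of the approximate independence of permutation mixtures (Han and Niles-Weed 2024).

\begin{lem}\label{lhide}
If $\tau$ is small enough, depending on $k$ but not on $n$, $\rho$ or $H$, then the total variation distance between $\bar P_H^\rho$ and $(P_H^\rho)^{\otimes nk}$ is at most $1/20$.
\end{lem}

\begin{proof}
Write $P=P_H^\rho$, and let $1+\Delta$ be the density of the law of one group with respect to $P^{\otimes k}$. With probability at least $1-\tau$ the members of a group are i.i.d., and all conditional probabilities of the outcomes are bounded away from zero. Hence $|\Delta|\le C_k\tau$. Each member has marginal law $P$, so integrating $\Delta$ over any $k-1$ of its arguments gives zero.

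The density of $\bar P_H^\rho$ with respect to $P^{\otimes nk}$ is the average of $\prod_{\text{groups}}(1+\Delta)$ over the division into groups. Square it, using two independent divisions, and expand both products. A typical term selects $j$ groups from the first division and $j'$ from the second. Let $U$ and $U'$ be the two unions of selected groups, and put $r=j+j'$. The term integrates to zero unless each selected group has at least two members in the other union. Apart from the constant term, we therefore need $r\ge2$ and $|U\cap U'|\ge2\max(j,j')\ge r$.

Given $U$, the set $U'$ is uniform among sets of size $kj'$. The last event thus has probability at most $\binom{kj}{r}(j'/n)^r\le2^{kr}(r/n)^r$. The number of selections with a given $r$ is at most $\binom{2n}{r}\le(2en/r)^r$. So the $\chi^2$ divergence is at most
\[
\sum_{r\ge2}\big(2^{k+1}e\,C_k\tau\big)^r,
\]
which is below $1/100$ for small $\tau$. The total variation distance is at most half its square root.
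\end{proof}

\subsection{Matching the marginal laws}

Fix $\tau$ as in Lemma \ref{lhide}. Let $\xi_j=e_j\theta'x_j$; these variables are i.i.d.\ and symmetric. For $(J,h)\in\cN_k$, let $c_i(\xi)$ be the cavity field of unit $i$ when each term $\theta'x_j$ is replaced by $\xi_j$. It does not depend on $\xi_i$, and $|\partial c_i/\partial\xi_j|\le1$. The change of variables $y_j\mapsto e_jy_j$ shows that under $P_H^\rho$ the covariate has law $\mu$, and $\E(y\mid x)=F_H^\rho(\theta'x)$, where
\[
F_H^\rho(u)=\int\frac1k\sum_{i=1}^k\E\tanh\big(\rho u+e_ic_i(\rho\xi)\big)\,dH(J,h).
\]
Let $\mathcal U$ be the support of $\theta'x$. For a signed measure $\sigma$ on $\mathcal U$, define
\begin{gather*}
q_\sigma(c)=\frac12\int\big[\tanh(u+c)+\tanh(u-c)-2\tanh u\big]\,d\sigma(u),\\
\bar q_\sigma(J,h)=\frac1k\sum_{i=1}^k\E\,q_\sigma(c_i(\xi)),\qquad
\eta(\sigma)=\max_{(J,h)\in\cN_k}|\bar q_\sigma(J,h)|.
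\end{gather*}
We obtain the two priors by convex duality, following Donoho and Liu (1991) and Polyanskiy and Wu (2019). Below, $\dot q_\sigma$ is the derivative of $q_\sigma$, and $\|\dot q_\sigma\|_\infty$ is its supremum norm on $\R$.

\begin{lem}\label{ldual}
For $\rho=1-\delta$ with $0<\delta\le1/2$,
\[
\inf_{H,\widetilde H\in\cH}\ \sup_{\mathcal U}\big|F_{\widetilde H}^\rho-F_H^1\big|\le\sup_{\|\sigma\|\le1}\Big\{C\delta\log(1/\delta)\,\|\dot q_\sigma\|_\infty-\tau\eta(\sigma)\Big\}.
\]
\end{lem}

\begin{proof}
The functions $F_{\widetilde H}^\rho-F_H^1$ form a convex set. By the Hahn--Banach theorem, the left side equals
\[
\sup_{\|\sigma\|\le1}\ \inf_{H,\widetilde H\in\cH}\int\big(F_{\widetilde H}^\rho-F_H^1\big)\,d\sigma.
\]
Let $V$ have density $g_\rho$ and be independent of everything else. By (\ref{bridge}) and the symmetry of $e_i$ and $V$,
\begin{align*}
\int F_H^1\,d\sigma&=\int\tanh u\,d\sigma(u)+\int\bar q_\sigma\,dH,\\
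\int F_H^\rho\,d\sigma&=\int\tanh u\,d\sigma(u)+\int\frac1k\sum_i\E\,q_\sigma\big(c_i(\rho\xi)/\rho+V\big)\,dH.
\end{align*}
We have $|c_i(\rho\xi)/\rho-c_i(\xi)|\le C\delta$. By (\ref{bridge2}), the two expressions therefore differ by at most $C\delta\log(1/\delta)\|\dot q_\sigma\|_\infty$. Now let $H$ put its free mass $\tau$ at a maximizer of $\bar q_\sigma$, and let $\widetilde H$ put it at a minimizer. Since $\bar q_\sigma(0,0)=0$, we get $\int\bar q_\sigma\,d(H-\widetilde H)\ge\tau\eta(\sigma)$.
\end{proof}

\subsection{Small networks probe the whole range of cavity fields}

\begin{lem}\label{lprobe}
Suppose Assumption \ref{a1} holds, and write $\omega=\omega(\beta,L_*)$. For each $\epsilon\in(0,1-\omega)$ there are an even $k$ and a constant $C$ such that
\[
\|\dot q_\sigma\|_\infty\le C\eta(\sigma)^{1-\omega-\epsilon}\qquad\text{whenever }\|\sigma\|\le1.
\]
\end{lem}

\begin{proof}
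Write $q=q_\sigma$. It is even and analytic, and $|q(c)|\le2$ for $|\Im c|\le\pi/4$. Fix $\ell\in(0,L_*)$ and $\epsilon_1\in(0,1)$. Steps 1--3 show that for some even $k$ and some $\eta_0\in(0,1)$,
\begin{equation}\label{claim}
\eta(\sigma)\le\eta,\quad0<\eta\le\eta_0\qquad\Longrightarrow\qquad\sup_{|c|\le\ell}|q(c)|\le\eta^{1-\epsilon_1}.
\end{equation}
Step 4 deduces the lemma.

\textit{Step 1: pairs control $q$ near zero.} By (\ref{moeb}), $q$ is an even analytic function of $t=\tanh c$ on the unit disc, where it is bounded by $2$. Write it as $\sum_{j\ge1}q_jt^{2j}$. Take $h=0$, and let $J$ be a perfect matching with interaction $J_0\in[0,\lambda]$. Then $\tanh c_i=v\tanh\xi_j$, where $v=\tanh J_0$ and $j$ is the partner of $i$. Hence $\bar q_\sigma(J,h)$ equals
\begin{equation}\label{pair}
R(v)=\sum_{j\ge1}q_jM_jv^{2j},\qquad M_j=\E\tanh^{2j}\xi_1\ge M_1^j>0.
\end{equation}
The function $R$ is bounded by $2$ on the unit disc and by $\eta$ on $[-\tanh\lambda,\tanh\lambda]$. The harmonic measure of this segment tends to one at the origin. By the two-constants theorem (Ransford 1995, Section 4.3), there is $r_1>0$ such that $|R(v)|\le2\eta^{1-\epsilon_1/4}$ for $|v|\le r_1$. Cauchy's estimates give $|q_j|\le2\eta^{1-\epsilon_1/4}(r_1^2M_1)^{-j}$. So for some $\ell_0>0$, not depending on $\sigma$ or $\eta$,
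\begin{equation}\label{small}
|q(c)|\le\eta^{1-\epsilon_1/4}\qquad\text{for }|c|\le\ell_0.
\end{equation}

\textit{Step 2: cliques reach the mean-field bound.} For $s\in[0,1]$, take $J_{jl}=s\lambda/(k-1)$ for all $j\ne l$, and $h_j=s\kappa$. Denote the cavity field of unit 1 by $C_s(\xi)$, so that $\bar q_\sigma(J,h)=\E\,q(C_s(\xi))$. Then
\[
C_s(\xi)=s\kappa+\Psi_s(\xi_2+s\kappa,\dots,\xi_k+s\kappa),\qquad
\Psi_s(g)=\frac{s\lambda}{2(k-1)}\int_{-1}^1\sum_{j=2}^k\langle y_j\rangle_t\,dt.
\]
Here $\langle\cdot\rangle_t$ refers to the clique on units $2,\dots,k$ with fields $g_j+ts\lambda/(k-1)$. The function $\Psi_s$ is smooth and odd. Its partial derivatives are sums of covariances $\mathrm{cov}_t(y_j,y_l)$, integrated over $t$. These are nonnegative by the inequality of Fortuin et al.\ (1971), and the variances among them are bounded away from zero on bounded sets of fields. Put $\bar c(s)=C_s(\beta,\dots,\beta)$. For $\xi\in[-\beta,\beta]^{k-1}$, we obtain
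\begin{equation}\label{clique}
\frac{\partial C_s}{\partial\xi_j}\ge\frac sC,\qquad-\bar c(s)+2s\kappa\le C_s(\xi)\le\bar c(s)\le s(\kappa+\lambda).
\end{equation}

Consider the Curie--Weiss model with total interaction $\lambda$ and positive field $\beta+\kappa$. Its mean spin converges in probability to the positive root of $m=\tanh(\beta+\kappa+\lambda m)$ (Ellis 1985, Chapter IV). This root is $\tanh(\beta+L_*)$. The additional field $t\lambda/(k-1)$ changes probabilities by a factor of at most $e^{2\lambda}$, so it does not affect the limit. Hence $\bar c(1)\to L_*$ as $k\to\infty$. Fix an even $k$ with $\ell_1:=\bar c(1)>\ell$.

\textit{Step 3: proof of (\ref{claim}).} Suppose that (\ref{claim}) fails for every $\eta_0$. Then there are $K_n\to\infty$ and functions $q^{(n)}=q_{\sigma_n}$ such that
\[
\eta(\sigma_n)\le e^{-K_n},\qquad\sup_{[0,\ell]}|q^{(n)}|>e^{-(1-\epsilon_1)K_n}.
\]
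We abbreviate $K_n$ to $K$. Let $\psi(c)=\epsilon_2c/(\ell_1-c)$, with $\epsilon_2>0$ chosen so that $\psi(\ell)=\epsilon_1/2$. Its derivative on $[0,\ell_1)$ is at least $\epsilon_3=\epsilon_2/\ell_1$. Let $p_n$ maximize $|q^{(n)}(c)|e^{-K\psi(c)}$ over $[0,\ell_1)$, and put $D_n=|q^{(n)}(p_n)|$. Then
\begin{equation}\label{Dn}
D_n\ge D_ne^{-K\psi(p_n)}\ge e^{-(1-\epsilon_1/2)K}.
\end{equation}
By (\ref{small}), $p_n>\ell_0$. Since $D_n\le2$, (\ref{Dn}) also shows that $\psi(p_n)$ is bounded, so $p_n$ stays away from $\ell_1$. By maximality,
\begin{equation}\label{decay}
|q^{(n)}(c)|\le D_ne^{-\epsilon_3K(p_n-c)}\qquad\text{for }0\le c\le p_n.
\end{equation}

For a small fixed $r_0>0$, the function
\[
w\mapsto D_n^{-1}q^{(n)}(p_n+w)\,e^{-K[\psi(p_n+w)-\psi(p_n)]}
\]
is analytic on $|w|\le r_0$. It is bounded by $1$ on the real diameter, and by $e^{CK}$ on the disc in view of (\ref{Dn}). The two-constants theorem on each half-disc bounds it by $e^{CK|\Im w|}$ for $|w|\le r_0/2$. Therefore $Q_n(u)=q^{(n)}(p_n+u/K)/D_n$ satisfies $|Q_n(u)|\le e^{C|u|}$ for $|u|\le r_0K/2$. By Montel's theorem, a subsequence converges locally uniformly to an entire function $Q$. It satisfies $|Q(0)|=1$, and $|Q(u)|\le e^{\epsilon_3u}$ for $u\le0$ by (\ref{decay}).

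Fix $v\le0$. For large $n$, choose $s_n\in[0,1]$ with $\bar c(s_n)=p_n+v/K$. By (\ref{clique}), we may pass to a further subsequence along which $s_n\to s>0$. Let $d_0$ be the number of nonzero coordinates of $\theta$, and put $r=d_0(k-1)$. Since $\eta(\sigma_n)\le e^{-K}$, (\ref{Dn}) gives
\begin{equation}\label{zero}
\frac{K^r}{D_n}\,\E\,q^{(n)}(C_{s_n}(\xi))\to0.
\end{equation}
We now compute this limit in a second way. The density $\mu$ is continuous and positive on the cube. So the density of $\beta-\xi_j$ at $u$ is at most $Cu^{d_0-1}$, and is asymptotic to a positive multiple of $u^{d_0-1}$ as $u\downarrow0$. Substitute $u_j=K(\beta-\xi_j)$. By (\ref{clique}), the quantity $K[\bar c(s_n)-C_{s_n}(\xi)]$ is at least $C^{-1}\sum_ju_j$. For fixed $(u_j)$ it converges to $g\sum_ju_j$, where $g>0$ is the common value of $\partial C_s/\partial\xi_j$ at $(\beta,\dots,\beta)$. By (\ref{decay}) and dominated convergence, the contribution of the event $\{C_{s_n}(\xi)\ge0\}$ to (\ref{zero}) tends to a positive multiple of
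\[
\int_{\R_+^{k-1}}Q\Big(v-g\sum_ju_j\Big)\prod_ju_j^{d_0-1}\,du.
\]
This in turn is a positive multiple of $\int_0^\infty Q(v-u)u^{r-1}du$.

If $\kappa=0$, then $C_s$ is odd in $\xi$, and the event $\{C_{s_n}(\xi)<0\}$ contributes the same limit. If $\kappa>0$, then (\ref{clique}), (\ref{decay}) and the evenness of $q^{(n)}$ bound its contribution by $K^re^{-2\epsilon_3\kappa s_nK}$, which tends to zero. In either case,
\[
\int_{-\infty}^vQ(u)(v-u)^{r-1}du=0\qquad\text{for all }v\le0.
\]
Differentiating $r$ times gives $Q=0$ on $(-\infty,0)$. This contradicts $|Q(0)|=1$ and proves (\ref{claim}).

\textit{Step 4: continuation to the whole line.} Let $\cE$, $\cF$ and $\varpi$ be as in Section \ref{tools}, with parameters $(\beta,\ell)$. As a function of $t=\tanh c$, $q$ is analytic off $\cE$. For each $r_2<1$ it is bounded on the compact set $\{\varpi\le r_2\}$, uniformly in $\sigma$. Apply the maximum principle to $\log|q|$ on $\{0<\varpi<r_2\}$. Together with (\ref{claim}), it gives
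\[
|q|\le C\eta^{(1-\epsilon_1)(1-\varpi/r_2)}\qquad\text{on }\{\varpi\le r_2\}.
\]
For $r_2$ close to one, we have $\varpi/r_2\le\omega(\beta,\ell)+\epsilon_1$ on a complex neighborhood of $[-1,1]$. Cauchy's estimate and $|dt/dc|\le1$ then give
\[
\|\dot q\|_\infty\le C\eta^{(1-\epsilon_1)(1-\omega(\beta,\ell)-\epsilon_1)}.
\]
If $\ell$ is close to $L_*$ and $\epsilon_1$ is small, the exponent is at least $1-\omega-\epsilon$. Letting $\eta\downarrow\eta(\sigma)$ proves the lemma when $\eta(\sigma)<\eta_0$. Otherwise it follows from $\|\dot q\|_\infty\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Write $\omega=2\gamma(\theta)$. Choose $\epsilon'\le\epsilon$ in $(0,1-\omega)$. Take $k$ from Lemma \ref{lprobe} with $\epsilon'$, and then $\tau$ from Lemma \ref{lhide}. Put $\rho=1-\delta$. The bound in Lemma \ref{ldual} is at most
\[
\sup_{\eta\ge0}\big\{C\delta\log(1/\delta)\,\eta^{1-\omega-\epsilon'}-\tau\eta\big\}\le C\big(\delta\log(1/\delta)\big)^{1/(\omega+\epsilon')}.
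\]
This is $o(N^{-1/2})$, because $(\omega/2+\epsilon)/(\omega+\epsilon')>1/2$. So there are $H,\widetilde H\in\cH$ with $\sup_{\mathcal U}|F_{\widetilde H}^\rho-F_H^1|=o(N^{-1/2})$. Both functions are bounded away from $\pm1$. Hence the Kullback--Leibler divergence between $P_H^1$ and $P_{\widetilde H}^\rho$ is $o(1/N)$, and the total variation distance between their $nk$-fold products tends to zero.

The fewer than $k$ remaining units add at most $C\delta$ to this distance. By Lemma \ref{lhide}, the two mixture laws of the full data are within $1/10+o(1)$ in total variation. They correspond to the coefficients $\theta$ and $(1-\delta)\theta$, and both priors are supported on networks in $\cN_N$ with components of at most $k$ units. Any test between the two mixtures thus has an error probability of at least $1/3$ under one of them, for large $N$. Applying this to the test that selects the coefficient nearer to $\ttheta$ proves (\ref{lower}). \qed

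\subsection{Proof of Theorem \ref{t4}}

If $\theta'x=0$ almost surely, the two coefficients give the same law and there is nothing to prove. Otherwise take $k=2$. The set $\mathcal U$ is finite, so the functions $q_\sigma$ form a finite-dimensional space. If $\eta(\sigma)=0$, then (\ref{pair}) shows that all $q_j$ vanish, so $q_\sigma=0$. Thus $q_\sigma\mapsto\eta(\sigma)$ is a norm on this space, and $\|\dot q_\sigma\|_\infty\le C\eta(\sigma)$.

For a small fixed $\delta$, the bound in Lemma \ref{ldual} is therefore zero. For each $N$, we can then choose $H$ and $\widetilde H$ so that the two product laws are within $1/20$ in total variation. We may also take $\delta$ so small that the remaining unit, if there is one, adds at most $1/20$. By Lemma \ref{lhide}, the two mixture laws are within $1/5$, and (\ref{lower}) follows as before. \qed

\subsection{Proof of Theorem \ref{t5}}

Put $\bar L=\kappa+\lambda$. By (\ref{omega}), $\omega(\beta,\bar L)\to1$ as $\beta\to\infty$. Choose $R\ge1$ such that $\omega(R\|\theta\|_1,\bar L)>1-\epsilon$ for all $\theta\in\Theta$. Let $S=\{i:x_i\in[-R,R]^d\}$, and condition on $S$ and $(x_i)_{i\notin S}$. The vectors $x_i/R$, $i\in S$, then satisfy Assumption \ref{a1}.

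Summing (\ref{ising}) over the outcomes outside $S$ gives a model of the form (\ref{general}) for the outcomes in $S$, with covariates $x_i/R$ and coefficient $R\theta$. Flipping one outcome in $S$ changes each term of the sum that defines $\pi$ by a factor of at most $e^{2\bar L}$. So Assumption \ref{a2} holds with $L\equiv\bar L$ and parameter space $R\Theta$. Also, $|S|\ge N/C$ with probability tending to one. Let $\ttheta$ be $1/R$ times the estimator (\ref{ls}) computed from these units. Theorem \ref{t1}, applied with $\epsilon/4$, gives the result. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. \textit{J. R. Stat. Soc. B} \textbf{36}, 192--236.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \textit{J. Funct. Anal.} \textbf{22}, 366--389.

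Butucea, C. and Matias, C. (2005). Minimax estimation of the noise level and of the deconvolution density in a semiparametric convolution model. \textit{Bernoulli} \textbf{11}, 309--340.

Chatterjee, S. (2007). Estimation in spin glasses: a first step. \textit{Ann. Statist.} \textbf{35}, 1931--1946.

Dagan, Y., Daskalakis, C., Dikkala, N. and Kandiros, A. V. (2021a). Learning Ising models from one or multiple samples. \textit{STOC 2021}. arXiv:2004.09370.

Dagan, Y., Daskalakis, C., Dikkala, N., Goel, S. and Kandiros, A. V. (2021b). Statistical estimation from dependent data. \textit{ICML 2021}. arXiv:2107.09773.

Daskalakis, C., Dikkala, N. and Panageas, I. (2019). Regression from dependent observations. \textit{STOC 2019}. arXiv:1905.03353.

Daskalakis, C., Dikkala, N. and Panageas, I. (2020). Logistic regression with peer-group effects via inference in higher order Ising models. \textit{AISTATS 2020}. arXiv:2003.08259.

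Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, II. \textit{Ann. Statist.} \textbf{19}, 633--667.

Ellis, R. S. (1985). \textit{Entropy, Large Deviations, and Statistical Mechanics}. Springer.

Follmann, D. A. and Lambert, D. (1989). Generalizing logistic regression by nonparametric mixing. \textit{J. Amer. Statist. Assoc.} \textbf{84}, 295--300.

Fortuin, C. M., Kasteleyn, P. W. and Ginibre, J. (1971). Correlation inequalities on some partially ordered sets. \textit{Comm. Math. Phys.} \textbf{22}, 89--103.

Gail, M. H., Wieand, S. and Piantadosi, S. (1984). Biased estimates of treatment effect in randomized experiments with nonlinear regressions and omitted covariates. \textit{Biometrika} \textbf{71}, 431--444.

Ginibre, J. (1970). General formulation of Griffiths' inequalities. \textit{Comm. Math. Phys.} \textbf{16}, 310--328.

Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.

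Ishwaran, H. (1996). Identifiability and rates of estimation for scale parameters in location mixture models. \textit{Ann. Statist.} \textbf{24}, 1560--1571.

Miles, J. and Bhattacharya, S. (2026). Inference in high-dimensional logistic regression under tensor network dependence. arXiv:2603.20082.

Mukherjee, S., Niu, Z., Halder, S., Bhattacharya, B. B. and Michailidis, G. (2024). Logistic regression under network dependence. \textit{J. Mach. Learn. Res.} \textbf{25}. arXiv:2110.03200.

Pearce, P. A. (1981). Mean-field bounds on the magnetization for ferromagnetic spin models. \textit{J. Stat. Phys.} \textbf{25}, 309--320.

Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

Prentice, R. L. and Pyke, R. (1979). Logistic disease incidence models and case-control studies. \textit{Biometrika} \textbf{66}, 403--411.

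Ransford, T. (1995). \textit{Potential Theory in the Complex Plane}. Cambridge University Press.

S\"avje, F., Aronow, P. M. and Hudgens, M. G. (2021). Average treatment effects in the presence of unknown interference. \textit{Ann. Statist.} \textbf{49}, 673--701.

Thompson, C. J. (1971). Upper bounds for Ising model correlation functions. \textit{Comm. Math. Phys.} \textbf{24}, 61--66.

Trefethen, L. N. (2020). Quantifying the ill-conditioning of analytic continuation. \textit{BIT Numer. Math.} \textbf{60}, 901--915.

Wang, Z. and Louis, T. A. (2003). Matching conditional and marginal shapes in binary random intercept models using a bridge distribution function. \textit{Biometrika} \textbf{90}, 765--775.

\endgroup

\end{document}
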